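\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{Locating a Clustered Signal with Bernstein's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Price showed that a signal with spectrum in $[f_0-\Delta,f_0+\Delta]$ can be located to
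within $O(\Delta)+\wt O(R+S)$ from noisy samples on $[-1,1]$, where $R$ bounds its peak-to-average
power and $S$ its polynomial growth. We give a short proof of this theorem with the same accuracy
and sample complexity. The analysis of their filter is replaced by one binomial sum and one
application of Bernstein's inequality. The algorithm correlates raw samples, and its final search
is analyzed in full.

For $k$-Fourier-sparse signals the same algorithm attains the accuracy $O(\Delta+k^2)$ recently
obtained by Zhang, without any bound on the signal outside $[-1,1]$.
\end{abstract}

\section{Introduction}

The frequencies of a sum of $k$ exponentials can be recovered from noisy samples on a bounded
interval if they are well separated~\cite{Moi15,PS15}. Otherwise they can be lost in the noise, and
the approach of~\cite{CKPS16} is to locate each cluster of frequencies as a whole. Chen and
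Price~\cite{CP19} studied the case of a single cluster, sparse or not.

\begin{question}
The spectrum of $g$ lies within $\Delta$ of an unknown $f_0\in[-F,F]$. On $[-T,T]$ we may query
$g+\eta$, where the adversarial noise $\eta$ has a small constant fraction of the energy of $g$.
How well can we locate $f_0$?
\end{question}

Some hypothesis is needed, because a narrow-band signal can imitate any frequency on a bounded
interval. The main theorem of~\cite{CP19} says that two bounds suffice: one on how peaked $g$ is
inside the interval, and one on how fast it grows outside. We give a simpler proof of it, in the
following explicit form.

\begin{theorem}[{\cite[Theorem 1.2]{CP19}}]\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $T,F,\Delta,S>0$,
$A\ge R\ge1$ and $\delta\in(0,1)$ be given. Let $g$ have average power
$P=\E_{t\in[-T,T]}|g(t)|^2>0$, and suppose that
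\begin{enumerate}
\item $\supp\wh g\subseteq[f_0-\Delta,f_0+\Delta]$ for some $f_0\in[-F,F]$;
\item $|g(t)|^2\le RP$ for $|t|\le T$;
\item $|g(t)|^2\le AP\,|t/T|^S$ for $|t|>T$.
\end{enumerate}
Let $y=g+\eta$ with $\E_{t\in[-T,T]}|\eta(t)|^2\le\eps P$, and put
\[
\Delta'=\Delta+\frac{R\log(2A)+S\log(S+2)}{T}.
\]
Then $O(R\log\frac{F}{\Delta'\delta})$ samples of $y$ in $[-T,T]$, and as many arithmetic
operations up to a constant factor, suffice to find $\wt f$ with $|\wt f-f_0|=O(\Delta')$ with
probability at least $1-\delta$.
\end{theorem}

The statement in~\cite{CP19} is the case $A=\poly(R)$, where $\Delta'=\Delta+\wt O(R+S)/T$. The
logarithms above match those in its proof.

That proof, the only one we know of, multiplies the observation by a band-limited filter that
approximates the indicator of $[-T,T]$. The filter is a box convolved with a multiscale product of
sinc powers. It has to be normalized and rescaled, and both the product and the convolution are
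estimated range by range. The algorithm then picks a sample by importance sampling and calls a
search routine from~\cite{CKPS16}. Our proof needs no approximate indicator, no importance sampling
and no outside routine. The only result it quotes is the classical inequality of Bernstein.

\paragraph{Application to Fourier-sparse signals}
For sums of $k$ exponentials, Chen and Price obtained accuracy $O(\Delta)+\wt O(k^3)/T$ from
$O(k\log^2k\,\log\frac F{\Delta'\delta})$ samples. Zhang~\cite{Zha26} improved the accuracy to
$O(\Delta+k^2/T)$ by proving a sharp extrapolation bound and building a new filter for the same
algorithm. Cai, Chen, Shao and Wang~\cite{CCSW26} use that bound in their work on several clusters.
For one cluster, we need no extrapolation bound.

\begin{theorem}\label{thm:sparse}
Let $g(t)=\sum_{j=1}^kv_je^{2\pi\bi f_jt}$ be nonzero, with $|f_j-f_0|\le\Delta$ for all $j$ and
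$|f_0|\le F$. Let $y$ be as in Theorem~\ref{thm:main} and put $\Delta'=\Delta+k^2/T$. Then
$O(k\log(2k)\log\frac F{\Delta'\delta})$ samples and operations suffice to find $\wt f$ with
$|\wt f-f_0|=O(\Delta')$ with probability at least $1-\delta$.
\end{theorem}

The worst peak-to-average ratio of $k$-sparse signals is $\Omega(k^2)$, so this contains
\cite[Theorem 1.5]{CP19}.

The main lemma behind Theorem~\ref{thm:main} is a local, mean-square form of Bernstein's
inequality.

\begin{lemma}\label{lem:local}
Let $A\ge1$, $S>0$ and $0<\rho<1$. Suppose that $\supp\wh h\subseteq[-\Delta,\Delta]$, that
$\int_{-1}^1|h|^2=1$, and that $|h(t)|^2\le\frac A2\max(1,|t|)^S$ for all real $t$. Then
\[
\Big(\int_{-1+\rho}^{1-\rho}|h'|^2\Big)^{1/2}
=O\Big(\Delta+\frac{\log(2A)}{\rho}+S\log(S+2)\Big).
\]
\end{lemma}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} describes the argument and
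the sources of its ideas. Sections~\ref{sec:local} and~\ref{sec:est} prove Lemma~\ref{lem:local}
and Theorem~\ref{thm:main}. Section~\ref{sec:sparse} and the appendix are needed only for
Theorem~\ref{thm:sparse}.

\section{Preliminaries}\label{sec:prelim}

Write $\|p\|_I=(\int_I|p|^2)^{1/2}$ for an interval $I$. Logarithms are natural unless a base is
shown. By rescaling time and amplitude, we assume $T=1$ and $\|g\|_{[-1,1]}=1$. Then $P=1/2$ and
$\|\eta\|_{[-1,1]}^2\le\eps$. The algorithm does not depend on the amplitude. We analyze it through
the demodulated signal
\[
h(t)=g(t)e^{-2\pi\bi f_0t}.
\]

Signals are continuous and of polynomial growth. The \emph{spectrum} of $\phi$ is the support of
$\wh\phi(f)=\int\phi(t)e^{-2\pi\bi ft}\dd t$, taken as a distribution. A signal with compact
spectrum is smooth. Convolution with a bounded, compactly supported function does not enlarge the
spectrum. The function
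\[
\sinc(st)=\frac{\sin\pi st}{\pi st}=\frac1s\int_{-s/2}^{s/2}e^{2\pi\bi ft}\dd f\qquad(s>0)
\]
is even and is bounded in absolute value by $\min(1,1/(\pi s|t|))$. Multiplication by it extends
the spectrum by at most $s/2$ on each side.

\begin{fact}[Bernstein's inequality {\cite[Chapter 11]{Boa54}}]\label{fact:bernstein}
If $\phi:\mathbb R\to\mathbb C$ is bounded and has spectrum in $[-B,B]$, then
$|\phi'(0)|\le2\pi B\sup|\phi|$.
\end{fact}

Any absolute constant would do in place of $2\pi$, and that version has a one-line proof. Rescale
to $B=1$ and write $\phi'=\phi*\psi$, where $\psi$ is a fixed Schwartz function with
$\wh\psi(f)=2\pi\bi f$ on $[-2,2]$.

\section{Proof Overview}\label{sec:overview}

As in~\cite{CKPS16,CP19}, the plan is to show that $y(t+\beta)\approx e^{2\pi\bi f_0\beta}y(t)$ on
average for small $\beta$, and to read off $f_0$ from several lags $\beta$.

\paragraph{The derivative bound.}
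It suffices to bound $h'$ in mean square on a slightly shortened interval $I$. We apply Bernstein's
inequality \emph{in the lag variable}, to the correlation of $h$ with $h'$ on $I$. This correlation
is band-limited. It is small for small lags and grows polynomially for large ones, so it becomes
bounded after multiplication by a decaying window $W$. All we need from $W$ is an upper bound and
its behavior at the single point $0$. This is why the estimates for an approximate indicator
disappear.

Damping by a band-limited multiplier is a standard device. Our $W$ is a sinc product of Ingham's
type~\cite{Ing34}, and a dyadic version of it appears inside the filter of~\cite{CP19}. For
pointwise local Bernstein inequalities, see \cite[Theorem 8.1]{Erd17} and~\cite{Tao26}.

\paragraph{The algorithm.}
We estimate $f_0\beta$ modulo $1$ by the argument of an average of $y(t+\beta)\overline{y(t)}$.
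This is the classical lag-correlation estimator~\cite{LRP73}. Its error is bounded in expectation,
so Markov's inequality completes the analysis. To combine the lags, we use the backtracking search
of Feige, Raghavan, Peleg and Upfal~\cite{FRPU94}, with random lags to prevent aliasing as
in~\cite{PS15,CKPS16}. The lags are chosen adaptively. A similar stack is used for quantum phase
estimation in~\cite{GW22}.

\paragraph{Fourier-sparse signals.}
Here differentiation is a triangular $k\times k$ matrix, and integration by parts expresses its
off-diagonal entries through endpoint values. Triangularity is used in the same way for the
Laguerre weight on a half-line in \cite[Theorem 10.2 and Lemma 12.12]{Erd17}. We sample more
densely near the endpoints, following~\cite{CP18,CP19}.

\section{A Local Bernstein Inequality}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $n=\lceil S\rceil$ and $d=\lceil\log(2A)\rceil$, and define
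\[
W(u)=\sinc(u/\rho)^d\,\prod_{j=1}^n\sinc(nu/j).
\]
Then $|W|\le1$, $W(0)=1$ and $W'(0)=0$. Suppose that $|u|\ge\rho$. The factor $\sinc(u/\rho)^d$ is
at most $\pi^{-d}\le1/(2A)$ in absolute value. For each $0\le j\le n$, keeping only the first $j$
terms of the product bounds it by $j!/(\pi n|u|)^j$. Therefore
\begin{equation}\label{eq:window}
A(1+|u|)^n\,|W(u)|\le\frac12\sum_{j=0}^n\binom nj|u|^j\,\frac{j!}{(\pi n|u|)^j}
\le\frac12\sum_{j=0}^n\pi^{-j}\le1\qquad(|u|\ge\rho).
\end{equation}

Put $I=[-1+\rho,1-\rho]$ and $\lambda=\|h'\|_I$, and consider
\[
\phi(u)=W(u)\int_Ih(x+u)\,\overline{h'(x)}\dd x .
\]
We have $\phi'(0)=\lambda^2$. The integral is a convolution of $h$ with a bounded, compactly
supported function, so $\phi$ has spectrum in $[-B,B]$, where
\[
B=\Delta+\frac d{2\rho}+\frac n2\sum_{j=1}^n\frac1j .
\]
By Cauchy--Schwarz, $|\phi(u)|\le\lambda\,|W(u)|\,\|h\|_{I+u}$. If $|u|\le\rho$, then
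$I+u\subseteq[-1,1]$ and $\|h\|_{I+u}\le1$. If $|u|\ge\rho$, the growth hypothesis gives
$\|h\|_{I+u}\le\sqrt{A(1+|u|)^n}\le A(1+|u|)^n$, and \eqref{eq:window} applies. In both cases
$|\phi(u)|\le\lambda$. Fact~\ref{fact:bernstein} now gives $\lambda^2\le2\pi B\lambda$, so
$\lambda\le2\pi B$.
\end{proof}

\section{Frequency Estimation}\label{sec:est}

Fix the constants $\tau=10^{-3}$, $\gamma=\tau^2/5$ and $\eps=\gamma^2$, which we have not tried to
optimize. Given $R\ge1$, set
\[
\rho=\frac1{4R},\qquad I=[-1+\rho,1-\rho],\qquad J=[-1+2\rho,1-2\rho].
\]
A \emph{phase query} at lag $\beta$ is a randomized procedure returning a real number $\theta$ such
that, with probability at least $1-\tau$, the distance from $\theta$ to $f_0\beta+\mathbb Z$ is at
most $\tau$. Each query uses fresh randomness. The first lemma below implements phase queries, and
the second recovers $f_0$ from them.

\begin{lemma}\label{lem:phase}
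Suppose that $|h|^2\le R/2$ on $[-1,1]$ and that $\|h'\|_I\le M$, where $M\ge R$. Let $D>0$ be a
probability density on $J$ with $|h|^2\le KD$ on $J$. Draw $m=\lceil K/\gamma^2\rceil$ independent
points $t_1,\dots,t_m$ from $D$, and compute
\[
Z=\frac1m\sum_{i=1}^m\frac{y(t_i+\beta)\,\overline{y(t_i)}}{D(t_i)},
\qquad\theta=\frac{\arg Z}{2\pi}.
\]
For every $0<\beta\le\gamma/M$, this is a phase query at lag $\beta$ that samples $y$ only in
$[-1,1]$.
\end{lemma}

\begin{lemma}\label{lem:search}
Let $F>2w>0$, and suppose that phase queries are available at all lags $0<\beta\le4\tau/w$. Then
Algorithm~\ref{alg:search} makes $O(\log\frac F{w\delta})$ queries and, with probability at least
$1-\delta$, returns $\wt f$ with $|\wt f-f_0|\le w$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Search with backtracking}\label{alg:search}
\begin{algorithmic}[1]
\State Let $w_j=\max(2^{-j}F,w)$, $L=\lceil\log_2(F/w)\rceil$ and
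$N=4L+\lceil14\log(1/\delta)\rceil$.
\State Start a stack with the single entry $0$, at height $0$.
\For{$N$ rounds}
\State Let $f$ be the top entry and $j$ its height.
\State Draw $\beta$ uniformly from $[2\tau/w_j,\,4\tau/w_j]$ and get $\theta$ from a phase query at
lag $\beta$.
\State Let $f'$ be a point of $(\theta+\mathbb Z)/\beta$ nearest to $f$.
\State If $|f'-f|\le2w_j$, push $f'$. Otherwise pop $f$, unless $j=0$.
\EndFor
\State Return a median of the entries of the stack.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $A\ge R$ and $P=1/2$, the signal $h$ satisfies the hypotheses of Lemma~\ref{lem:local}. Hence
$\|h'\|_I\le M:=C\Delta'$ for an absolute constant $C\ge2$, and $M\ge R$. The uniform density on
$J$ is at least $1/2$, so Lemma~\ref{lem:phase} applies with $K=R$. It answers phase queries at all
lags up to $\gamma/M$ with $O(R)$ samples and operations each.

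Let $w=4\tau M/\gamma=\Theta(\Delta')$, and note that $w\ge\Delta'$. If $F\le2w$, return $0$
without sampling. Otherwise apply Lemma~\ref{lem:search}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}}

Since $\beta\le\rho$, we have $J+s\subseteq I$ for $0\le s\le\beta$. So all samples lie in
$[-1,1]$, and
\[
\|h(\cdot+\beta)-h\|_J\le\int_0^\beta\|h'\|_{J+s}\dd s\le\beta M\le\gamma .
\]
Let $v(t)=y(t)e^{-2\pi\bi f_0t}$. The noise bound gives $\|v-h\|_J\le\gamma$ and
$\|v(\cdot+\beta)-h\|_J\le2\gamma$. By Cauchy--Schwarz,
\[
e^{-2\pi\bi f_0\beta}\,y(t+\beta)\overline{y(t)}=v(t+\beta)\overline{v(t)}=|h(t)|^2+r(t),
\qquad\text{where }\int_J|r|\le3\gamma+2\gamma^2\le4\gamma .
\]
For $t\sim D$, the variable $|h(t)|^2/D(t)$ has mean $\mu=\|h\|_J^2\le1$ and variance at most
$K\mu\le K$, while $\E\,|r(t)|/D(t)=\int_J|r|$. Hence
\[
\E\big|e^{-2\pi\bi f_0\beta}Z-\mu\big|\le\sqrt{K/m}+4\gamma\le5\gamma=\tau^2 .
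\]
By Markov's inequality, $|e^{-2\pi\bi f_0\beta}Z-\mu|\le\tau$ with probability at least $1-\tau$.
Since $\mu\ge1-4\rho\cdot R/2=1/2$, in that case $\arg Z$ is within $\arcsin(2\tau)\le2\pi\tau$ of
$2\pi f_0\beta$ modulo $2\pi$. \qed

\subsection{Proof of Lemma~\ref{lem:search}}

Call an entry at height $j$ \emph{accurate} if it is within $w_j$ of $f_0$. The bottom entry is
accurate. Call a round \emph{clean} if its phase query succeeds and no alias $f_0+\ell/\beta$, with
$\ell$ a nonzero integer, is within $3w_j$ of $f$.

\emph{Given the past, a round is clean with probability at least $0.9$.} The variable
$\beta|f-f_0|$ is uniform on an interval $[s,2s]$. An alias within $3w_j$ of $f$ puts this variable
within $3w_j\beta\le12\tau$ of a positive integer. That integer is at most $2s+12\tau$, and hence
at most $4s$. So there are at most $4s$ possible integers, each with probability at most
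$24\tau/s$. Including the failure of the query, the total is at most $97\tau<0.1$.

\emph{A clean round pushes an accurate entry or pops an inaccurate one.} In a clean round,
$(\theta+\mathbb Z)/\beta$ is a translate of $f_0+\mathbb Z/\beta$ by at most
$\tau/\beta\le w_j/2$. If $f'$ is pushed, the corresponding point $f_0+\ell/\beta$ is within $3w_j$
of $f$. Thus $\ell=0$ and $|f'-f_0|\le w_j/2\le w_{j+1}$. If $f$ is accurate, then
$|f'-f|\le3w_j/2$ and a push occurs. So if there is no push, then $f$ is inaccurate, $j>0$, and $f$
is popped.

Let the \emph{score} be the number of accurate entries minus the number of inaccurate ones. A clean
round raises it by one, and any other round lowers it by at most one. The number $U$ of unclean
rounds satisfies $\E\,2^U\le1.1^N$, so
\[
\Pr[U\ge N/4]\le(1.1\cdot2^{-1/4})^N\le e^{-N/14}\le\delta .
\]
If $U<N/4$, the final score exceeds $N-2U>N/2\ge2L$. All but at most $L$ of the accurate entries
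have height at least $L$, and these lie in $[f_0-w,f_0+w]$. This interval therefore contains more
than half of the stack, and so it contains the median. \qed

\section{Bounds on Fourier-sparse Signals}\label{sec:sparse}

Let $V$ be the span of $e^{\bi\omega_1t},\dots,e^{\bi\omega_kt}$, for distinct real $\omega_j$. For
any inner product on $V$, Gram--Schmidt applied to these functions in order gives an orthonormal
basis $e_1,\dots,e_k$ with
\begin{equation}\label{eq:basis}
e_j'\in\bi\omega_je_j+\operatorname{span}(e_1,\dots,e_{j-1})
\qquad\text{and}\qquad
\max_{p\in V,\ \|p\|=1}|p(x)|^2=\sum_{j=1}^k|e_j(x)|^2 .
\end{equation}

We use two known pointwise bounds. The first is due to K\'os~\cite{Kos08}, with a better constant,
and the second to Borwein and Erd\'elyi; see \cite[Theorem 2.3 and Lemma 12.5]{Erd17}. Short proofs
of both are in Appendix~\ref{app:pointwise}.

\begin{lemma}\label{lem:pointwise}
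If $h\in V$ and $\|h\|_{[-1,1]}=1$, then $|h(x)|^2\le12k^2$ for $|x|\le1$, and
$|h(x)|^2\le k/(1-|x|)$ for $|x|<1$.
\end{lemma}

The next lemma takes the place of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:markov}
Every $h\in V$ satisfies $\|h'\|_{[-1,1]}\le(\max_j|\omega_j|+24k^2)\,\|h\|_{[-1,1]}$.
\end{lemma}

\begin{proof}
Use the inner product of $L^2[-1,1]$. By \eqref{eq:basis}, the matrix of differentiation is
triangular with diagonal entries $\bi\omega_j$. For $l<j$ we have $\langle e_j,e_l'\rangle=0$, so
integration by parts gives
\[
\langle e_j',e_l\rangle=e_j(1)\overline{e_l(1)}-e_j(-1)\overline{e_l(-1)} .
\]
The off-diagonal part thus has Frobenius norm at most $\sum_j|e_j(1)|^2+\sum_j|e_j(-1)|^2$. This is
at most $24k^2$ by \eqref{eq:basis} and Lemma~\ref{lem:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Merge equal frequencies and take $\omega_j=2\pi(f_j-f_0)$, so that $h\in V$. By
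Lemmas~\ref{lem:pointwise} and~\ref{lem:markov}, the hypotheses of Lemma~\ref{lem:phase} hold with
\[
R=24k^2,\qquad M=2\pi\Delta+R,\qquad D(t)=\frac1{2\log(2R)\,(1-|t|)},\qquad K=2k\log(2R).
\]
Finish as in the proof of Theorem~\ref{thm:main}, with $w=4\tau M/\gamma$.
\end{proof}

\begin{remark}
The first bound of Lemma~\ref{lem:pointwise} contains \cite[Theorem 1.3]{CP19}. It also yields the
growth bound \cite[Theorem 1.4]{CP19}, which we did not need, by a variant of the sliding-window
argument in~\cite{Zha26}. Let $E(t)=\|h\|_{[-t,t]}^2$. Rescaling gives
$|h(\pm t)|^2\le12k^2E(t)/t$, so $E'(t)\le24k^2E(t)/t$. Hence
$|h(\pm t)|^2\le12k^2\,t^{24k^2}E(1)$ for $t\ge1$.
\end{remark}

\begin{thebibliography}{CCSW26}

\bibitem[Boa54]{Boa54}
R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem[CCSW26]{CCSW26}
D.~Cai, X.~Chen, X.~Shao and Y.~Wang. Learning Fourier-sparse signals and multiband signals.
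arXiv:2609.02977, 2026.

\bibitem[CKPS16]{CKPS16}
X.~Chen, D.~M. Kane, E.~Price and Z.~Song. Fourier-sparse interpolation without a frequency gap.
In \emph{FOCS}, 2016.

\bibitem[CP18]{CP18}
X.~Chen and E.~Price. Active regression via linear-sample sparsification. arXiv:1711.10051.

\bibitem[CP19]{CP19}
X.~Chen and E.~Price. Estimating the frequency of a clustered signal. In \emph{ICALP}, 2019.
Numbering follows arXiv:1904.13043.

\bibitem[Erd17]{Erd17}
T.~Erd\'elyi. Inequalities for exponential sums. \emph{Sbornik: Mathematics} 208, 2017.
Numbering follows arXiv:1602.02315.

\bibitem[FRPU94]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal. Computing with noisy information.
\emph{SIAM J. Comput.} 23, 1994.

\bibitem[GW22]{GW22}
C.~Granade and N.~Wiebe. Using random walks for iterative phase estimation. arXiv:2208.04526, 2022.

\bibitem[Ing34]{Ing34}
A.~E. Ingham. A note on Fourier transforms. \emph{J. London Math. Soc.} 9, 1934.

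\bibitem[K\'os08]{Kos08}
G.~K\'os. Two Tur\'an type inequalities. \emph{Acta Math. Hungar.} 119, 2008.

\bibitem[LRP73]{LRP73}
G.~W. Lank, I.~S. Reed and G.~E. Pollon. A semicoherent detection and Doppler estimation statistic.
\emph{IEEE Trans. Aerospace and Electronic Systems} 9, 1973.

\bibitem[Moi15]{Moi15}
A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices.
In \emph{STOC}, 2015.

\bibitem[PS15]{PS15}
E.~Price and Z.~Song. A robust sparse Fourier transform in the continuous setting.
In \emph{FOCS}, 2015.

\bibitem[Tao26]{Tao26}
T.~Tao. Local Bernstein theory, and lower bounds for Lebesgue constants. arXiv:2603.21453, 2026.

\bibitem[Zha26]{Zha26}
R.~Zhang. Optimal extrapolation bounds for sparse Fourier sums. arXiv:2607.10501, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:pointwise}}\label{app:pointwise}

\paragraph{The uniform bound.}
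We follow the plan of~\cite{Erd17}, also used in~\cite{Zha26}: prove an exponentially weighted
bound on a half-line, then discard the tail. Write $h(t)=\sum_jv_je^{\bi\omega_jt}$, and let $a=3k$
and $Q(s)=\int_0^\infty|h(t)|^2e^{-2st}\dd t$. For the inner product with weight $e^{-2at}$ on
$[0,\infty)$, \eqref{eq:basis} and integration by parts give
\[
0=2\operatorname{Re}\langle e_j',e_j\rangle=2a-|e_j(0)|^2 .
\]
Hence $|h(0)|^2\le2ak\,Q(a)$.

The Laplace transform of $h$ is $H(z)=\sum_jv_j/(z-\bi\omega_j)$. By partial fractions, there are
constants $c_j$ with
\[
G(z):=H(z)\prod_{j=1}^k\frac{z-\bi\omega_j}{z-2a-\bi\omega_j}
=\sum_{j=1}^k\frac{c_j}{2a+\bi\omega_j-z}.
\]
For $0<s<2a$, Plancherel's theorem gives $\frac1{2\pi}\int|H(s+\bi\xi)|^2\dd\xi=Q(s)$ and
\[
\frac1{2\pi}\int|G(s+\bi\xi)|^2\dd\xi
=\int_0^\infty\Big|\sum_jc_je^{-\bi\omega_jt}\Big|^2e^{-2(2a-s)t}\dd t .
\]
The last expression is nondecreasing in $s$. Moreover, $|H|\le3^k|G|$ on
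$\operatorname{Re}z=a/2$, and $|H|=|G|$ on $\operatorname{Re}z=a$. So $Q(a/2)\le9^kQ(a)$, and
\[
\int_1^\infty|h(t)|^2e^{-2at}\dd t\le e^{-a}Q(a/2)\le(9/e^3)^kQ(a)\le Q(a)/2 .
\]
It follows that $Q(a)\le2\|h\|_{[0,1]}^2$ and $|h(0)|^2\le12k^2\|h\|_{[0,1]}^2$. Apply this to
$h(x+\cdot)$ if $x\le0$, and to $h(x-\cdot)$ if $x>0$.

\paragraph{The interior bound.}
Let $b=1-|x|$ and use the inner product of $L^2[0,b]$. Since $\int_0^b\sum_j|e_j|^2=k$, some
$t_0\in[0,b]$ has $\sum_j|e_j(t_0)|^2\le k/b$. Applying \eqref{eq:basis} at $t_0$ to
$h(\cdot+x-t_0)\in V$ gives $|h(x)|^2\le\frac kb\|h\|_{[x-t_0,\,x-t_0+b]}^2$. This interval lies in
$[-1,1]$, so $|h(x)|^2\le k/b$. \qed

\end{document}
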